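# Sharp sublevel estimates for Bernstein and Beurling quasianalytic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borichev, Nazarov and Sodin proved that the logarithmic sizes $y_j$ of successive sublevel sets of a Bernstein quasianalytic function satisfy $y_{j+1}/y_j\to\infty$. We replace this by a sharp explicit inequality and determine the slowest possible growth of $y_j$ for every lacunary sequence of degrees. We also obtain matching upper and lower bounds for arbitrary rates of polynomial approximation. This gives a constructive proof and a sharp quantitative form of Beurling's uniqueness theorem. Finally, we solve, up to an absolute constant, their problem on sublevel sets of logarithmic potentials.

## 1. Introduction

Let $\|\cdot\|$ be the uniform norm on $[-1,1]$. For a real or complex $f\in C[-1,1]$ and real $n\ge0$, put
$$E_n(f)=\min_{\deg P\le n}\|f-P\|,\qquad E_n^*(f)=\max\{E_n(f),e^{-n}\},$$
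$$m_f(\tau)=|\{x\in[-1,1]:|f(x)|\le\tau\}|.$$
We write $A\asymp B$ if $A/B$ lies between two positive absolute constants. We also put $V(r)=1-\cos r$, so that $r^2/5\le V(r)\le r^2/2$ on $[0,\pi]$.

### Known results

A function $f$ is *Bernstein quasianalytic* if, for some $\beta>0$ and some increasing sequence of positive integers $n_j$,
$$E_{n_j}(f)\le e^{-\beta n_j}.\tag{1}$$
Suppose that $f\not\equiv0$ and that $f$ has a zero, since otherwise its small sublevel sets are empty. The numbers
$$y_j=-\log m_f\big(E^*_{n_j}(f)\big)$$
are finite, and they tend to infinity by Bernstein's uniqueness theorem.

The main result of Borichev, Nazarov and Sodin [3, Theorem A and Corollary] states that if $n_{j+1}/n_j\to\infty$, then
$$y_{j+1}/y_j\to\infty,\qquad\text{and hence}\qquad (\log y_j)/j\to\infty.\tag{2}$$
It rests on their comparison lemma: if $\deg P\le n$, $\|P\|=1$, $0<t<t+\gamma<1$, and $m_P(e^{-\delta n})$ is small enough in terms of $\delta,t,\gamma$, then
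$$m_P(e^{-t\delta n})\ge m_P(e^{-\delta n})^{t+\gamma}.\tag{3}$$

Beurling [1] proved the following by complex methods. Let $1\ge e_n\downarrow0$. The class $\{f\not\equiv0:E_n(f)\le e_n\text{ for all }n\}$ contains no function vanishing on a set of positive measure if and only if $\sum n^{-2}\log(1/e_n)=\infty$.

Section 6.1 of [3] asks for a constructive proof and a sharp quantitative version of this theorem. Section 6.2 asks for the analogue of (3) for logarithmic potentials, and names $\gamma=0$ as the "ideal" bound.

I know of no later improvement of (2) or (3), and of no answer to these questions. The Remez inequalities of Nazarov, Sodin and Volberg [6] and Rainer [7] require bounds on derivatives, which (1) does not provide. Brudnyi [4] studies the size of Bernstein classes and of the graphs of their members.

### New results

The first theorem is the sharp form of (2). Put
$$\beta_0=\tfrac12\min\{\beta,1\},\qquad L_j=\log\frac{\|f\|}{E^*_{n_j}(f)},\qquad q_j=\frac{L_{j+1}}{L_j}.$$
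For large $j$ we have $\beta_0n_j\le L_j\le 2n_j$, so $q_j$ is comparable to $n_{j+1}/n_j$.

**Theorem 1.** *Let $f\not\equiv0$ have a zero and satisfy (1), with $n_{j+1}/n_j\to\infty$. Then for all large $j$,*
$$y_{j+1}\ge\min\Big\{q_j\Big(y_j-2\log\frac{8y_j}{\beta_0}\Big),\ \frac{\beta_0}{16}\,e^{y_j/2}\Big\}.\tag{4}$$
*Both terms are sharp. There are such $f$ and $(n_j)$, with $\beta=1$, and a constant $C$, for which each of the following happens infinitely often:*

- *the first term is the smaller one, and $y_{j+1}\le q_j(y_j-2\log y_j+C)$;*
- *the second term is the smaller one, and $y_{j+1}\le Ce^{y_j/2}$.*

Dividing (4) by $y_j$ gives (2). The next theorem identifies the slowest growth of $y_j$ for each prescribed sequence of degrees.

**Theorem 2.** *Let $\beta>0$ and $n_{j+1}\ge2n_j$. For $J\ge1$, define*
$$z_J^J=1,\qquad z^J_{j+1}=\min\Big\{\frac{n_{j+1}}{n_j}\,z^J_j,\ \exp z_j^J\Big\}\qquad(j\ge J).$$

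*(a) For every $f\not\equiv0$ satisfying (1), there is $J$ such that $m_f(E^*_{n_j}(f))\le\exp(-z_j^J)$ for all $j\ge J$.*

*(b) For every $J$, there is $f\not\equiv0$ satisfying (1) such that $m_f(E^*_{n_j}(f))\ge\exp(-z_j^J)$ for all large $j$.*

Two special cases show the size of the gain over (2).

- If also $n_{j+1}\le n_j^A$ for some $A$, then $y_j\ge c\,n_j$ for large $j$, with $c>0$ depending on $f$ and the sequence. This is the same order as for $f(x)=x$.
- If $n_{j+1}\ge e^{n_j}$, then $y_j$ is at least a tower of exponentials of height $j-J$. This is optimal, however lacunary the sequence is.

Theorem 2 follows from a result on arbitrary approximation rates. Take real sequences with
$$n_1\ge10^5,\qquad L_1\ge12,\qquad n_{k+1}\ge2n_k,\qquad L_{k+1}\ge2L_k.\tag{5}$$
For $\gamma>0$, define $r_k=r_k(\gamma)$ by
$$r_0=\pi,\qquad H_k=\max_{1\le i\le k}n_ir_{i-1},\qquad r_k=r_{k-1}\exp(-\gamma L_k/H_k).\tag{6}$$

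**Theorem 3.** *There are absolute constants $\gamma_0>0$ and $\Gamma=10^5$ with the following property. Assume (5), and let $\mathcal B$ consist of all $f$ with $\|f\|=1$ and $E_{n_k}(f)\le e^{-L_k}$ for all $k$.*

*(a) Every $f\in\mathcal B$ satisfies $m_f(e^{-L_k})\le m_f(e^{-L_k/2})\le V(r_k(\gamma_0))$ for all $k$.*

*(b) Some $f\in\mathcal B$ satisfies $|f|\le e^{-L_k}$ on $[\cos r_k(\Gamma),1]$ for all $k$. In particular, $m_f(e^{-L_k})\ge V(r_k(\Gamma))$.*

Multiplying $\gamma$ by a constant has the same effect as dividing all the $n_k$ by that constant. Thus the two bounds agree up to an absolute dilation of the degrees. We do not determine the best constants.

Every Beurling class reduces to data of the form (5). Let $e_n\downarrow0$ be positive, and put $\lambda(n)=\log(1/e_n)$. Choose an integer $n_1\ge2\cdot10^5$ with $\lambda(n_1)\ge12$. Let $n_{k+1}$ be the least integer $n\ge2n_k$ with $\lambda(n)\ge2\lambda(n_k)$, and put $L_k=\lambda(n_k)$.

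**Corollary 4.** *With these data, for every $k$,*
$$V(r_k(4\Gamma))\le\sup\big\{m_f(e_{n_k}):\|f\|=1,\ E_n(f)\le e_n\text{ for all }n\ge n_1\big\}\le V(r_k(\gamma_0)).$$

No regularity of $(e_n)$ is assumed. Both directions of Beurling's theorem follow from Theorem 3 (see Section 6), and the whole argument uses only real-variable methods.

The last theorem is the sharp form of (3). For $\delta,\mu>0$ and $0<t<1$, put
$$\Phi(\mu)=\frac1{32}\,\mu^t\left(\frac{\delta}{\log(e+\delta^2/\mu)}\right)^{2(1-t)}.$$

**Theorem 5.** *(a) Suppose that $\|f\|\le1$, $E_n(f)\le e^{-\delta n}$, $(1-t)\delta n\ge2$, and $\mu=m_f(e^{-\delta n})>0$. Then $m_f(e^{-t\delta n})\ge\min\{2,\Phi(\mu)\}$.*

*(b) Let $u(z)=c+\int\log|z-\zeta|\,d\nu(\zeta)$, where $\nu$ is a compactly supported positive measure on $\mathbb C$ of mass at most $1$. Suppose that $u\le0$ on $[-1,1]$, and that $u\le-\delta$ on a subset of measure $\mu>0$. Then*
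$$|\{x\in[-1,1]:u(x)\le-t\delta\}|\ge\min\{2,\Phi(\mu)\}.$$

*(c) For all $\delta$ and $t$, both bounds are attained up to an absolute factor by examples with arbitrarily small $\mu$. In particular, the "ideal" bound $\mu^t$ is false.*

## 2. Propagation of smallness

We use two classical inequalities. Bernstein's inequality says that $\max|U^{(d)}|\le n^d\max|U|$ for a trigonometric polynomial $U$ of degree at most $n$. V. Markov's inequality gives
$$\|P^{(d)}\|\le\frac{n^{2d}}{1\cdot3\cdots(2d-1)}\|P\|\qquad(\deg P\le n).$$
Since $(2d)!\ge(2d/e)^{2d}$, it follows that
$$\frac{\ell^d\|P^{(d)}\|}{d!}\le\frac{(2n^2\ell)^d}{(2d)!}\|P\|\le\Big(\frac{4n^2\ell}{d^2}\Big)^d\|P\|\qquad(\ell\ge0).\tag{7}$$

Let $T_k$ be the Chebyshev polynomial. The next lemma is the Remez inequality with an interpolation remainder. A version with different constants is [6, (4.1)]. The choice of nodes comes from a standard proof of the Remez inequality; see [2].

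**Lemma 6.** *Let $I$ be a compact interval of length $\ell$ with an endpoint $x_0$. Let $S\subset I$ be compact, of measure $s>0$. For $d\ge1$ and $g\in C^d(I)$,*
$$|g(x_0)|\le T_{d-1}(2\ell/s-1)\max_S|g|+\frac{\ell^d}{d!}\max_I|g^{(d)}|.$$

*Proof.* After multiplying by a unimodular constant and taking real parts, we may assume that $g$ is real. We may also assume that $I=[0,\ell]$ and $x_0=\ell$. The case $d=1$ is the mean value theorem.

For $d\ge2$, let $\xi_1<\dots<\xi_d$ be the extremal points of $T_{d-1}(2x/s-1)$ on $[0,s]$. Choose $x_i\in S$ with $|S\cap[0,x_i]|=\xi_i$. Then $x_i\ge\xi_i$ and $|x_i-x_k|\ge|\xi_i-\xi_k|$. Hence
$$\sum_i\prod_{k\ne i}\frac{\ell-x_k}{|x_i-x_k|}\le\sum_i\prod_{k\ne i}\frac{\ell-\xi_k}{|\xi_i-\xi_k|}=T_{d-1}(2\ell/s-1).$$
Now apply Lagrange's formula with remainder at the nodes $x_1,\dots,x_d$. ∎

We apply this lemma separately on each component of a sublevel set.

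**Lemma 7.** *Let $0<5\varepsilon\le\tau\le\|f\|$, and let $P$ be a polynomial with $\|f-P\|\le\varepsilon$. Let $p>0$ and $d=\lceil p\rceil$. If $m_f(\tau)^d\|P^{(d)}\|/d!\le\tau/4$, then*
$$m_f(\varepsilon)\le16\,m_f(\tau)\,(\varepsilon/\tau)^{1/p}.$$

*Proof.* Let $I$ be the closure of a component of $\{|f|<\tau\}$. Its length $\ell$ is at most $m_f(\tau)$, and $|f|=\tau$ at one of its endpoints. Suppose that $S=I\cap\{|f|\le\varepsilon\}$ has measure $s>0$. Apply Lemma 6 to $P$, using $T_{d-1}(2v-1)\le(4v)^{d-1}$ for $v\ge1$. This gives
$$\tau-\varepsilon\le2\varepsilon(4\ell/s)^{d-1}+\tau/4.$$
Thus $(4\ell/s)^{d-1}\ge\tau/(4\varepsilon)>1$. So $d\ge2$, and
$$s\le4\ell(4\varepsilon/\tau)^{1/(d-1)}\le16\ell(\varepsilon/\tau)^{1/p}.$$
Sum over the components. ∎

When the expected gain is small, the factor $16$ makes Lemma 7 useless. The next lemma covers that range.

**Lemma 8.** *There is an absolute constant $c_0\in(0,1)$ with the following property. Let $\|f\|=1$, $L\ge12$, $n\ge1$, $E_n(f)\le e^{-L}$ and $0<r\le\pi$. If $m_f(e^{-L/4})\le V(r)$, then*
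$$m_f(e^{-L/2})\le V\big(r-c_0\min\{r,L/n\}\big).$$

*Proof.* Under $x=\cos\theta$, length becomes the measure $d\sigma=\sin\theta\,d\theta$ on $[0,\pi]$. Put $h=\frac1{10}\min\{r,L/n\}$ and
$$F=\{\theta:|f(\cos\theta)|<e^{-L/4}\},\qquad Z=\{\theta:|f(\cos\theta)|\le e^{-L/2}\}.$$
The set $G=[0,\pi]\setminus F$ is nonempty. Put $F_h=\{\theta:\operatorname{dist}(\theta,G)>h\}$.

*Step 1: the set $Z$ misses a fixed proportion of $F\setminus F_h$.* Let $I\subset[0,\pi]$ be a closed interval of length at most $h$ with an endpoint in $G$. Let $U(\theta)=P(\cos\theta)$, where $P$ is a best approximation to $f$ of degree at most $n$. For $d=\lceil L\rceil$, Bernstein's inequality gives
$$h^d\max|U^{(d)}|/d!\le2(enh/d)^d\le2(e/10)^d\le2e^{-L}.$$
If $|Z\cap I|>0$, write $2|I|/|Z\cap I|-1=\cosh v$ with $v\ge0$. By Lemma 6,
$$e^{Lv}\ge T_{d-1}(\cosh v)\ge\frac{e^{-L/4}-3e^{-L}}{2e^{-L/2}}\ge\frac{e^{L/4}}4\ge e^{L/8}.$$
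So $v\ge1/8$. In all cases, therefore, $|I\setminus Z|\ge c_1|I|$, where $c_1=1-2/(1+\cosh\frac18)$.

At least half of $I\setminus Z$ lies at distance at least $c_1|I|/4$ from the ends of $I$. There, by concavity, $\sin\theta\ge(c_1/4)\max_I\sin$. Hence $\sigma(I\setminus Z)\ge c_2\sigma(I)$, where $c_2=c_1^2/8$.

Up to a countable set, $F\setminus F_h$ is a union of such intervals with disjoint interiors. Since $Z\subset F$, we get
$$\sigma(Z)\le(1-c_2)\sigma(F)+c_2\sigma(F_h).\tag{8}$$

*Step 2: $\sigma(F_h)\le V(r-h)$.* Let $I$ be a component of $F$, with length $\ell$ and midpoint $\theta_0$. Then $\sigma(I)=2\sin\theta_0\sin(\ell/2)\ge V(\ell)$, so $\ell\le r$. If $I$ meets $F_h$, we claim that
$$\frac{\sigma(I\cap F_h)}{\sigma(I)}\le\frac{V(\ell-h)}{V(\ell)}\le\frac{V(r-h)}{V(r)}.$$
If $I$ contains $0$ or $\pi$, the first inequality is an equality. Otherwise the left side is $\sin(\ell/2-h)/\sin(\ell/2)$, and we use $\sin(\ell/2-h)\sin(\ell/2)\le\sin^2((\ell-h)/2)$. The second inequality holds because $\log V$ is concave. Summing over the components completes this step.

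*Step 3.* By (8) and Step 2, $\sigma(Z)\le V(r)-c_2\sigma([r-h,r])$. By concavity, the mean of $\sin$ on $[r-h,r]$ is at least half its maximum there. Hence
$$c_2\sigma([r-h,r])\ge\sigma([r-c_2h/2,r]).$$
So $\sigma(Z)\le V(r-c_2h/2)$, and we may take $c_0=c_2/20$. ∎

## 3. Polynomial cutoffs

For an integer $p\ge1$, let
$$A_p(v)=\sum_{i=p}^{2p-1}\binom{2p-1}{i}v^i(1-v)^{2p-1-i}.$$
This is the probability of a majority of successes in $2p-1$ independent trials with success probability $v$. Composing with such polynomials is a standard way to amplify an approximation; see, for example, [5]. On $[0,1]$, the polynomial $A_p$ increases from $0$ to $1$, and
$$A_p(1-v)=1-A_p(v),\qquad v^p\le A_p(v)\le(4v)^p.\tag{9}$$

**Lemma 9.** *Let $0<a<b\le\pi$, and let $p\ge1$ be an integer. There is an even trigonometric polynomial $B$ of degree at most $3200p/(b-a)$ such that $0\le B\le1$ and*
$$B(\theta)\le\Big(\frac{\theta}{6b}\Big)^p\ \text{ on }[0,a],\qquad 1-B(\theta)\le\Big(\frac b{6\theta}\Big)^p\ \text{ on }[b,\pi].$$

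*Proof.* Put $s=(a+b)/2$, $\omega=(b-a)/2$ and $D=\lceil400/\omega\rceil$. The Fejér kernel
$$K(v)=\frac1{2\pi D}\Big(\frac{\sin(Dv/2)}{\sin(v/2)}\Big)^2$$
has degree $D-1$ and integral $1$ over a period. It satisfies $K(v)\le2/(Dv^2)$ for $|v|\le\pi$.

Let $\varphi(\theta)=\int_{-s}^sK(\theta-v)\,dv$. Then $\varphi$ is even, $0\le\varphi\le1$, and $\varphi(0)\ge1-4/(Ds)\ge1/2$. For $b\le\theta\le\pi$ we have $\theta-s\ge\omega\theta/b$, so
$$\varphi(\theta)\le\frac4{D(\theta-s)}\le\frac b{100\theta}.$$
For $0\le\theta\le a$ we have $|\varphi'(\theta)|=|K(\theta+s)-K(\theta-s)|\le2/(D(s-\theta)^2)$, so
$$|\varphi(\theta)-\varphi(0)|\le\frac{2\theta}{Ds(s-\theta)}\le\frac\theta{100b}.$$
The polynomial $g=(1-\varphi/\varphi(0))^2$ takes values in $[0,1]$ and has degree at most $800/\omega$. It satisfies $g\le\theta/(24b)$ on $[0,a]$ and $1-g\le b/(24\theta)$ on $[b,\pi]$. Take $B=A_p(g)$ and use (9). ∎

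We also need a family whose sublevel sets can be estimated from both sides.

**Lemma 10.** *Let $p\ge1$ be an integer and $D\ge2$ an even integer. There is a polynomial $\Pi=\Pi_{p,D}$ of degree at most $2pD$ with the following properties. On $[-1,1]$ it takes values in $[0,1]$ and vanishes exactly at $1$. Moreover, $\Pi(-1)=1$, and*
$$1-\Pi(x)\le\Big(\frac8{D^2(1-x)}\Big)^p,\qquad m_\Pi(e^{-s})\asymp D^{-2}e^{-s/p}\quad(s\ge1).\tag{10}$$

*Proof.* Take $\Pi=A_p(g)$, where
$$g(\cos\theta)=1-\Big(\frac{\sin(D\theta/2)}{D\sin(\theta/2)}\Big)^2=D^{-2}\sum_{|k|<D}(D-|k|)(1-\cos k\theta).$$
All assertions except the last follow directly from (9).

Since $\sum_{|k|<D}(D-|k|)k^2=D^2(D^2-1)/6$, we have $D^2\theta^2/40\le g\le D^2\theta^2/12$ for $0\le\theta\le\pi/D$. For $\pi/D\le\theta\le\pi$ we have $D\sin(\theta/2)\ge\sqrt2$, so $g\ge1/2$ and $\Pi\ge1/2>e^{-s}$.

By (9), the inequality $\Pi(\cos\theta)\le e^{-s}$ therefore follows from $D^2\theta^2\le3e^{-s/p}$, and it implies $D^2\theta^2\le40e^{-s/p}$. ∎

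## 4. Proof of Theorem 1

**The inequality.** Replace $f$ by $f/\|f\|$, keeping the numbers $L_j$ and $y_j$. Then $E_{n_j}(f)\le e^{-L_j}$ and $m_f(e^{-L_j})=e^{-y_j}$.

Fix a large $j$. Write $n,L,y$ for the data at $j$, and $n',L',y'$ for the data at $j+1$. Put $\tau=e^{-L}$ and $m=e^{-y}$. Let $P$ and $Q$ be best approximations of degrees at most $n$ and $n'$, respectively. Then $\|P\|\le2$ and $\|Q-P\|\le2\tau$. Set
$$w=y-2\log(8y/\beta_0),\qquad p=\max\{L/w,\ 8n'\sqrt m\},\qquad d=\lceil p\rceil.$$
For large $j$ we have $0<w\le y-\log16$. Also $n/d\le nw/L\le y/\beta_0$. Therefore
$$4n^2m/d^2\le e^{-w}/16,\qquad 4n'^2m/d^2\le1/16.$$
Apply (7) separately to $P$ and to $Q-P$:
$$m^d\|Q^{(d)}\|/d!\le2\cdot16^{-d}(e^{-wd}+\tau)\le\tau/4.$$
Lemma 7, with $\varepsilon=e^{-L'}$, now gives
$$y'\ge y-\log16+\frac{L'-L}p\ge w+\min\Big\{(q_j-1)w,\ \frac{L'-L}{8n'}e^{y/2}\Big\}.$$
Since $L'-L\ge L'/2\ge\beta_0n'/2$, this proves (4).

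**Sharpness.** We construct polynomials $R_i$ that take values in $[0,1]$ on $[-1,1]$, vanish there only at $1$, and equal $1$ at $-1$. At each stage we append three terms to the sequence of degrees. Start with $R_0(x)=(1-x)/2$.

At stage $i$, let $R=R_{i-1}$. Near $1$ we have $R(x)\sim c(1-x)^k$ for some $k\ge1$. So for every sufficiently large integer $n$ there is $\ell\in(0,i^{-2}]$ such that
$$R\le e^{-n}/4\ \text{ on }[1-\ell,1],\qquad m_R(2e^{-n})\le9\ell.$$
Choose such an $n$, larger than $\deg R$ and larger than $i$ times every earlier degree. Choose an even $D$ with $4/\sqrt\ell\le D\le6/\sqrt\ell$. Then choose an integer $p\ge in$ so large that
$$2^{-p}\le e^{-n}/4,\qquad m_R(2e^{-p})\le D^{-2}e^{-3D}.$$
Put $\Pi=\Pi_{p,D}$ and $R_i=R\Pi$, and append the degrees
$$n,\qquad n'=3pD,\qquad n''=Dn'.$$
The ratios of consecutive degrees tend to infinity, and $\deg R_i\le n'$.

By (10), $1-\Pi\le2^{-p}$ on $[-1,1-\ell]$. Hence $\|R_i-R\|\le e^{-n}/4$. So the $R_i$ decrease uniformly to a function $f$ with $\|f\|=1$ and $f(1)=0$. At stage $i$ we have
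$$0\le f\le R_i,\qquad\|f-R\|\le e^{-n},\qquad\|f-R_i\|\le e^{-n''}.$$
Thus (1) holds with $\beta=1$, and $L_j=n_j$.

Let $y,y',y''$ correspond to $n,n',n''$. Then $\ell\le e^{-y}\le9\ell$, so $e^{y/2}\asymp D$. Next,
$$m_\Pi(e^{-n'})\le e^{-y'}\le m_{R_i}(2e^{-n'})\le m_R(2e^{-p})+m_\Pi(e^{-n'+p}),$$
and $e^{-y''}\ge m_\Pi(e^{-n''})$. By (10),
$$y'=3D+2\log D+O(1),\qquad y''\le3D^2+2\log D+O(1).$$
Consequently $y'\le Ce^{y/2}$ and $y''\le D(y'-2\log y'+C)$.

At the step $n\to n'$, the ratio of degrees is at least $3iD$, so the second term in (4) is the smaller one for large $i$. At the step $n'\to n''$, the ratio is $D$. The first term is then $O(D^2)$, while the second is exponentially large in $D$. ∎

## 5. Proof of Theorem 3

### The upper bound

Put $\gamma_0=c_0/200$, $r_k=r_k(\gamma_0)$, $L_0=0$ and $\tau_k=e^{-L_k/2}$. We prove $m_f(\tau_k)\le V(r_k)$ by induction. The case $k=0$ is trivial. Let $k\ge1$ and $u=L_k/H_k$, so that $r_k=r_{k-1}e^{-\gamma_0u}$.

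*Case 1: $u\le200$.* We have $m_f(e^{-L_k/4})\le m_f(\tau_{k-1})\le V(r_{k-1})$ and $L_k/n_k\ge ur_{k-1}$. Lemma 8 gives
$$m_f(\tau_k)\le V\big(r_{k-1}(1-c_0\min\{1,u\})\big)\le V\big(r_{k-1}(1-\gamma_0u)\big)\le V(r_k).$$

*Case 2: $u>200$.* Here we use all the earlier approximations. Let $P_0=0$. For $i\ge1$, let $P_i$ be a best approximation of degree at most $n_i$. Then $\|P_{i+1}-P_i\|\le2\tau_i^2$ for all $i\ge0$.

Put $d=\lceil4H_k\rceil$, so that $2\le d\le5H_k$. Choose $j\in\{0,\dots,k-1\}$ to maximize $\tau_jr_j^{-2d}$. Thus
$$\tau_i(r_j/r_i)^{2d}\le\tau_j\qquad(0\le i<k).\tag{11}$$
By induction, $m_f(\tau_j)\le r_j^2/2$. Apply (7) to each difference $P_{i+1}-P_i$, and use $n_{i+1}r_i\le d/4$ and (11):
$$\begin{aligned}
\frac{m_f(\tau_j)^d\|P_k^{(d)}\|}{d!}
&\le\sum_{i<k}2\tau_i^2\Big(\frac{2n_{i+1}^2r_j^2}{d^2}\Big)^d
\le2\cdot8^{-d}\sum_{i<k}\tau_i^2\Big(\frac{r_j}{r_i}\Big)^{2d}\\
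&\le2\cdot8^{-d}\,\tau_j\sum_{i<k}\tau_i\le\frac{\tau_j}4.
\end{aligned}$$
Also $\tau_k/\tau_j\le e^{-L_k/4}<1/5$. Lemma 7 with $p=d$, followed by (11) with $i=k-1$, gives
$$m_f(\tau_k)\le8r_j^2(\tau_k/\tau_j)^{1/d}\le8r_{k-1}^2(\tau_k/\tau_{k-1})^{1/d}\le8r_{k-1}^2e^{-u/20}.$$
Since $\gamma_0\le1/80$ and $u>200$, the last expression is at most $8e^{-u/40}r_k^2\le r_k^2/5\le V(r_k)$. This proves (a).

### The lower bound

Now let $r_k=r_k(\Gamma)$, and put
$$N_k=H_k/\Gamma\ge1,\qquad\eta_k=L_k/N_k=\log(r_{k-1}/r_k),\qquad p_k=\lceil4\min\{L_k,N_k\}\rceil.$$
The sequence $p_k$ is nondecreasing. Call $k$ a *record* if $k=1$ or $H_k>H_{k-1}$. At a record, $H_k=n_kr_{k-1}$.

If $k$ is not a record, put $B_k=1$. If $k$ is a record, let $B_k$ be given by Lemma 9 with
$$b=r_{k-1},\qquad a=\max\{r_k,b/2\},\qquad p=p_k.$$
Here $b-a\ge(b/2)\min\{\eta_k,1\}$ and $p_k\le5N_k\min\{\eta_k,1\}$. Hence
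$$\deg B_k\le32000N_k/r_{k-1}=32000\,n_k/\Gamma\le n_k/2.$$
By (5), the even trigonometric polynomial $Q_k=B_1\cdots B_k$ has degree at most $n_k$.

Fix $k$, and let $i\le k$ be the last record. We claim that
$$\Big(\frac{r_k}{3r_{i-1}}\Big)^{p_i}\le e^{-p_i(1+\eta_k)}\le e^{-2L_k}.\tag{12}$$
The first inequality holds because $r_{i-1}\ge r_{k-1}$. For the second, there are two cases.

- If $i=k$, then $p_k(1+\eta_k)\ge4N_k\min\{\eta_k,1\}(1+\eta_k)\ge4L_k$.
- If $i<k$, then $i+1$ is not a record, so $n_{i+1}r_i\le n_ir_{i-1}$. This forces $\eta_i\ge\log2$. Hence $p_i\ge2N_i=2N_k$, and $p_i\eta_k\ge2L_k$.

Since $Q_k\le B_i$ and $r_k\le r_i$, Lemma 9 and (12) give
$$Q_k\le e^{-2L_k}\quad\text{on }[0,r_k].\tag{13}$$
We next show that
$$0\le Q_k-Q_{k+1}\le e^{-2L_k}\quad\text{on }[0,\pi].\tag{14}$$
We may assume that $k+1$ is a record and, by (13), that $\theta\ge r_k$. The bound $B_i(\theta)\le(2\theta/r_{i-1})^{p_i}$ holds on all of $[0,\pi]$: use Lemma 9 for $\theta\le r_{i-1}/2$, and $B_i\le1$ elsewhere. Since $p_{k+1}\ge p_i$,
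$$Q_k(\theta)\big(1-B_{k+1}(\theta)\big)\le\Big(\frac{2\theta}{r_{i-1}}\Big)^{p_i}\Big(\frac{r_k}{6\theta}\Big)^{p_i}.$$
Now (14) follows from (12).

Thus the $Q_k$ decrease uniformly to a function $Q$, with $\max|Q-Q_k|\le2e^{-2L_k}$. Since $Q_1(\pi)\ge5/6$, we have $\max Q\ge1/2$. Define $f(\cos\theta)=Q(\theta)/\max Q$. Then $\|f\|=1$ and $E_{n_k}(f)\le4e^{-2L_k}\le e^{-L_k}$. By (13), $0\le f\le2e^{-2L_k}\le e^{-L_k}$ on $[\cos r_k,1]$. This proves (b). ∎

## 6. The Bernstein and Beurling classes

### Proof of Theorem 2

We apply Theorem 3 with $L_k=bn_k$ for a constant $b>0$. We start at a large index $k_0$, so that (5) holds and $r_{k_0-1}=\pi$. Put
$$\eta_k=\log\frac{r_{k-1}}{r_k},\qquad Y_k=\sum_{i=k_0}^k\eta_i=\log\frac\pi{r_k},\qquad\alpha=\frac{\gamma b}\pi.$$
Then (6) becomes
$$\eta_{k_0}=\alpha,\qquad\eta_{k+1}=\min\Big\{\frac{n_{k+1}}{n_k}\eta_k,\ \alpha e^{Y_k}\Big\}.\tag{15}$$

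(a) Take $b=\beta_0$ and $\gamma=\gamma_0$. Choose $k_0$ so large that $E^*_{n_k}(f)/\|f\|\le e^{-bn_k}$ for $k\ge k_0$. Theorem 3(a), applied to $f/\|f\|$, gives
$$m_f(E^*_{n_k}(f))\le V(r_k)\le5e^{-2Y_k}.$$
By (15), $\eta_k\ge\alpha$ for all $k$, so $Y_k\to\infty$. For large $k$ we therefore have $\alpha e^{Y_{k-1}}\ge1$, and
$$\eta_{k+1}\ge\min\Big\{\frac{n_{k+1}}{n_k}\eta_k,\ e^{\eta_k}\Big\}\ge2\eta_k.$$
Choose $J$ so large that this holds for $k\ge J$, that $\eta_J\ge1$, and that $e^{Y_J}\ge5$. By induction, $\eta_k\ge z_k^J$ for $k\ge J$. Hence $5e^{-2Y_k}\le e^{-Y_k}\le\exp(-z_k^J)$.

(b) Take $b=\max\{\beta,1\}$ and $\gamma=\Gamma$. Write $z_k=z_k^J$, and note that $z_{k+1}\ge2z_k$. Choose $k_0\ge J$ so large that
$$z_{k_0}\ge8\alpha,\qquad\alpha e^{z_k/4}\le e^{z_k}/8\quad(k\ge k_0).$$
Induction in (15) gives $\eta_k\le z_k/8$ and $Y_k\le z_k/4$. The function from Theorem 3(b) then satisfies
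$$m_f(e^{-n_k})\ge V(r_k)\ge e^{-2Y_k}\ge e^{-z_k}\qquad(k\ge k_0).$$
Multiply $f$ by a small positive constant, so that (1) also holds for $k<k_0$. This only enlarges the sublevel sets. Since $E^*_{n_k}(f)\ge e^{-n_k}$, part (b) follows. ∎

**The two special cases.** Suppose that $n_{j+1}\le n_j^A$. Put $v_j=z_j/\log n_j$ and $q=n_{j+1}/n_j\ge2$. The ratio $v_{j+1}/v_j$ either is at least $e^{z_j}/(Az_j)$ or equals $q/(1+\log q/\log n_j)$. Both quantities are at least $3/2$ for large $j$, so $v_j\to\infty$. Hence eventually $e^{z_j}/z_j\ge n_j^A\ge q$, and from then on $z_j/n_j$ is constant.

Suppose instead that $n_{j+1}\ge e^{n_j}$. Since $1\le z_j\le n_j$, we have $e^{z_j}/z_j\le e^{n_j}/n_j\le n_{j+1}/n_j$. Thus $z_{j+1}=e^{z_j}$ for all $j\ge J$.

### Proof of Corollary 4

The upper bound is Theorem 3(a). For the lower bound, the minimality of $n_{k+1}$ shows that
$$n_k\le n<n_{k+1}\quad\Longrightarrow\quad\lambda(n)<2L_k\ \text{ or }\ n_{k+1}=2n_k.\tag{16}$$
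Apply Theorem 3(b) to the data $(n_k/2,\,2L_k)$. The resulting radii are the numbers $r_k(4\Gamma)$ for the original data. We obtain $f$ with $\|f\|=1$ and $|f|\le e^{-2L_k}\le e_{n_k}$ on $[\cos r_k(4\Gamma),1]$.

Let $n_k\le n<n_{k+1}$. In the first case of (16), $E_n(f)\le e^{-2L_k}\le e_n$. In the second, $E_n(f)\le E_{n_{k+1}/2}(f)\le e^{-2L_{k+1}}\le e_n$. So $f$ belongs to the class. ∎

### Beurling's theorem

The integers in $[n_k,2n_k)$ contribute at least $L_k/(4n_k)$ to $\sum\lambda(n)/n^2$. By (16), the integers in $[n_k,n_{k+1})$ contribute at most $4L_k/n_k+2L_{k+1}/n_{k+1}$. Therefore
$$\sum_{n\ge n_1}\frac{\lambda(n)}{n^2}\asymp\sum_k\frac{L_k}{n_k}.$$

Suppose that these series diverge. Since $H_k\le\pi n_k$, we have $r_k(\gamma_0)\to0$. Divergence is unaffected by multiplying $(e_n)$ by a constant, so we may apply Corollary 4 to $f/\|f\|$. Hence every nonzero $f$ in the class has a zero set of measure zero.

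Suppose that the series converge. Choose $n_1$ so large that $4\Gamma\sum L_k/n_k<1$. Since $H_k\ge n_kr_{k-1}$, the radii $r_k=r_k(4\Gamma)$ satisfy $r_{k-1}-r_k\le4\Gamma L_k/n_k$. So $r_k>\pi-1$ for all $k$, and the function constructed above vanishes on an interval. A small positive multiple of it satisfies $E_n\le e_n$ for every $n$.

## 7. Proof of Theorem 5

(a) Put $\tau=e^{-t\delta n}$ and $\varepsilon=e^{-\delta n}\le\tau/5$. If $\|f\|<\tau$, then $m_f(\tau)=2$. So assume that $\|f\|\ge\tau$. Define $w>0$ by $w^2e^w=\delta^2/\mu$. Then $w\le\log(e+\delta^2/\mu)$, and
$$X:=(\delta/w)^2e^{-tw}=\mu e^{(1-t)w}=\mu^t(\delta/w)^{2(1-t)}\ge32\,\Phi(\mu).$$

Suppose that $m_f(\tau)\le X/32$. Put $p=\delta n/w$ and $d=\lceil p\rceil$. Let $P$ be a best approximation of degree at most $n$, so that $\|P\|\le2$. By (7),
$$m_f(\tau)^d\|P^{(d)}\|/d!\le2(e^{-tw}/8)^d\le\tau/4.$$
Lemma 7 gives $\mu\le16\,m_f(\tau)e^{-(1-t)w}\le\mu/2$, a contradiction.

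(b) Choose measures $\nu_n\to\nu$ weakly, each a sum of at most $n$ point masses of size $1/n$, all supported in a fixed compact set. Put $u_n(x)=c+\int\log|x-\zeta|\,d\nu_n(\zeta)$. The map $\zeta\mapsto\log|\cdot-\zeta|$ is continuous into $L^1[-1,1]$, so $u_n\to u$ in $L^1[-1,1]$.

Truncating the kernel from below shows that $\limsup u_n(x_n)\le u(x)$ whenever $x_n\to x$. Hence $\limsup_n\max_{[-1,1]}u_n\le0$. After subtracting constants that tend to zero, we obtain functions
$$v_n=n^{-1}\log|P_n|,\qquad\deg P_n\le n,\quad\|P_n\|\le1,$$
that converge to $u$ in measure on $[-1,1]$.

Fix $0<\delta'<\delta$ and $t'\in(t,1)$ with $t'\delta'>t\delta$. Then, on $[-1,1]$,
$$\liminf|\{v_n\le-\delta'\}|\ge\mu,\qquad\limsup|\{v_n\le-t'\delta'\}|\le|\{u\le-t\delta\}|.$$
Apply (a) to $P_n$ with parameters $\delta',t'$. Let $n\to\infty$, and then let $(\delta',t')\to(\delta,t)$. Since $\Phi$ is increasing in $\mu$ and continuous in all its parameters, (b) follows.

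(c) Take $f=\Pi_{p,D}$ and $n=2pD$. Here $D\ge1/\delta$ is even, and $p$ is so large that $t\delta n\ge1$ and $(1-t)\delta n\ge2$. By (10),
$$\mu\asymp D^{-2}e^{-2D\delta},\qquad m_f(e^{-t\delta n})\asymp D^{-2}e^{-2tD\delta}.$$
Since $D\delta\ge1$, we have $\log(e+\delta^2/\mu)\asymp D\delta$. Hence $m_f(e^{-t\delta n})\asymp\Phi(\mu)$, and $\mu\to0$ as $D\to\infty$. The potentials $u=n^{-1}\log|f|$ give the same conclusion for (b). ∎
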